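\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{mathtools,amssymb}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\title{Consensus division into any number of portions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, for every integer $k\geq 2$ and any $n$ continuous valuations
with values in $[0,1]$, not necessarily additive or monotone, an interval can be
split by $(k-1)N^{n-1}$ cuts into $k$ portions that are exactly equal for one
valuation and equal up to $1/N$ for all the others. This follows from a
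coloring theorem in which the number of cuts is optimal. We prove analogous
results for convex partitions of convex bodies.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that a long cake is to be packed into six boxes, and that several
guests are watching. One of them likes cherries only when they come with
chocolate. Another enjoys a little cream and is put off by a lot of it. What a
box is worth to such guests is not the sum of what its slices are worth. Can
the boxes be filled so that each guest finds all six about equally good? Can
the number of cuts be promised before the guests reveal their tastes?

Simmons and Su~\cite{ss} studied this \emph{consensus division} problem for two
portions and asked for an analogue with $k$ portions. For $n$ additive
valuations, Alon's necklace theorem~\cite{alon} gives exact equality with
$n(k-1)$ cuts. Without additivity the same holds when $k$ is a prime power,
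see~\cite{fhsz,jpz,di}, and when there is only one valuation~\cite{ak}. We
solve the approximate problem for all $k$ and $n$, with a number of cuts that
does not depend on the valuations.

A \emph{portion} is a finite, possibly empty, union of subintervals of $[0,1]$,
taken up to null sets. Write $|P|$ for the length of $P$, and let $\cP$ be the
space of portions with the metric $|P\triangle Q|$. A \emph{valuation} is any
continuous function $\cP\to\Reals$.

\begin{theorem}\label{main}
Let $k\geq2$ and $n,N\geq1$ be integers, and let $v_1,\ldots,v_n$ be valuations
with values in $[0,1]$. Using at most $(k-1)N^{n-1}$ cuts, one can partition
$[0,1]$ into portions $P_1,\ldots,P_k$ such that
\[
 v_1(P_i)=v_1(P_j)\qquad\text{and}\qquad |v_l(P_i)-v_l(P_j)|\leq\frac1N
\]
for all $i$, $j$ and $l$.
\end{theorem}

This is a special case of a statement that involves no approximation. By a
\emph{measure} we always mean a finite absolutely continuous measure.

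\begin{theorem}\label{extra}
Let $k\geq2$, $r\geq0$ and $M\geq1$. Let $\mu_1,\ldots,\mu_r$ be measures on
$[0,1]$, let $f$ be a valuation, and let $\cA_1,\ldots,\cA_M$ be closed sets
that cover $\cP$. Using at most $(r+M)(k-1)$ cuts, one can partition $[0,1]$
into portions $P_1,\ldots,P_k$ such that
\begin{enumerate}
\item[(a)] $\mu_j(P_1)=\dots=\mu_j(P_k)$ for $1\leq j\leq r$;
\item[(b)] $f(P_1)=\dots=f(P_k)$;
\item[(c)] one of the sets $\cA_l$ contains all of $P_1,\ldots,P_k$.
\end{enumerate}
The number of cuts is best possible for every $k$, $r$ and $M$.
\end{theorem}

We call the sets $\cA_l$ \emph{colors}. Theorem~\ref{convex} below is the
counterpart of theorem~\ref{extra} for convex partitions, and it is sharp as
well. The proofs rest on equivariant topology and, for convex bodies, on optimal
transport.

Our results fall short of the exact problem. We do not equalize two
non-additive valuations exactly on a partition of the whole cake, and we do not
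claim that the bound in theorem~\ref{main} is optimal. In the appendix we
equalize all the valuations exactly, at the price of leaving a small part of the
cake unused.

The closest earlier work is that of Akopyan, Avvakumov and Karasev~\cite{aak},
who equalize measures and a single continuous functional on convex partitions
into any number of pieces. The induction over the prime factors of $k$ by means
of a function that records partial solutions is their idea. It is used for the
interval in~\cite{ak} and for indivisible items in~\cite{crds}. The idea of
passing a coloring up through the prime factors comes from the theorem of Alon,
Frankl and Lov\'asz on Kneser hypergraphs~\cite{afl}. Our contribution is to run
both inductions at once, with no loss in the number of cuts or in the dimension,
and to use the colors to control the remaining valuations.

\section{Cutting into a Prime Number of Parts}\label{sec:cut}

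Let $p$ be a prime. We describe two families of partitions into $p$ parts, one
for portions and one for convex bodies. Each family is parametrized by a space
$X_p$ with a free action of $\ZZ_p$. The parts of a set $C$ at the parameter $x$
are denoted by $C_i(C,x)$, $i\in\ZZ_p$, and they satisfy
\begin{equation}\label{eq:equiv}
 C_{i+g}(C,gx)=C_i(C,x)\qquad\text{for all }g\in\ZZ_p .
\end{equation}
Throughout, $s:=r+M$.

\subsection{Portions}
Put $D=s(p-1)$ and let $X_p$ be the join of $D+1$ copies of the discrete space
$\ZZ_p$. Its points are the formal sums $x=\sum_{j=0}^D\lambda_j[g_j]$ with
$\lambda_j\geq0$, $\sum\lambda_j=1$ and $g_j\in\ZZ_p$, where $g_j$ is ignored if
$\lambda_j=0$. The group acts by translating all the $g_j$. The space $X_p$ is
compact and $(D-1)$-connected, see~\cite{mat}.

As in~\cite{alon}, cut a portion $C$ from left to right into $D+1$ consecutive
sets of lengths $\lambda_0|C|,\ldots,\lambda_D|C|$, and let $C_i(C,x)$ be the
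union of those sets for which $g_j=i$. This takes at most $D$ new cuts.

\subsection{Convex bodies}
Let $\cK^d$ be the space of convex bodies in $\Reals^d$, that is, compact convex
sets with interior, with the Hausdorff metric. Let $F_p(\Reals^d)$ be the space
of tuples $x=(x_i)_{i\in\ZZ_p}$ of distinct points, with the action
$(gx)_{i+g}=x_i$. Given weights $w\in\Reals^p$, the $i$-th \emph{power cell} is
\[
 V_i(x,w)=\{y\in\Reals^d: |y-x_i|^2-w_i\leq|y-x_j|^2-w_j\text{ for all }j\}.
\]
These cells are convex, cover $\Reals^d$, and have disjoint interiors.

\begin{fact}[\cite{aha,bre}]\label{fact:aha}
For every $C\in\cK^d$ and $x\in F_p(\Reals^d)$ there are weights $w$ such that
each set $C\cap V_i(x,w)$ has volume $\vol(C)/p$. These $p$ sets are uniquely
determined by $C$ and $x$.
\end{fact}

We take them as the parts $C_i(C,x)$. This way of parametrizing equal-volume
partitions by a configuration space is taken from~\cite{ha,kha}. Here $X_p$ will
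be a compact invariant subset of $F_p(\Reals^d)$, chosen in
section~\ref{sec:top}.

\section{The Idea}
For additive valuations one cuts the cake into $p$ equal parts and then cuts
each part again. For a general valuation this fails, because parts of equal value
may break into pieces of different values. So we do not equalize the values of
the large parts. We equalize a description of what can be done with them.

For a large part $C$, a number $t$ and a color $l$, ask whether $C$ can be cut
into small pieces that all have color $l$ and all have $f=t$. We will encode
enough positive answers by $M$ continuous functions of $(C,t)$. One of them
changes sign as $t$ grows, and it vanishes only where the answer is positive for
some color. The other $M-1$ are the distances to the sets where the answer is
positive for the colors $1,\ldots,M-1$. A Borsuk--Ulam-type theorem for $\ZZ_p$
equalizes these functions on $p$ parts, and this produces $M$ functions of the
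same kind one level higher. Their number does not grow along the way.

Before giving the details we draw the consequences. To obtain
theorem~\ref{main}, cover $[0,1]^{n-1}$ by $M=N^{n-1}$ closed cubes of side
$1/N$, and let the colors be their preimages under $(v_2,\ldots,v_n)$. Then apply
theorem~\ref{extra} with $f=v_1$ and $r=0$. If we also let $\mu_1$ be length and
take $k=n$, we get the following.

\begin{coro}
Any $n\geq2$ agents with valuations taking values in $[0,1]$ can be given
portions of equal length, using at most $(n-1)(N^{n-1}+1)$ cuts, so that the
whole cake is distributed and no agent prefers another portion to her own by
more than $1/N$.
\end{coro}

The same argument applies to convex bodies, with the dimension playing the role
of the number of cuts.

\begin{theorem}\label{convex}
Let $k\geq2$, $r\geq0$, $M\geq1$ and $r+M\leq d-1$. Let $K\in\cK^d$, let
$\mu_1,\ldots,\mu_r$ be measures on $\Reals^d$, let $f\colon\cK^d\to\Reals$ be
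continuous, and let $\cA_1,\ldots,\cA_M$ be closed sets that cover $\cK^d$. Then
$K$ has a partition into convex bodies $P_1,\ldots,P_k$ of equal volume that
satisfy \textup{(a)}, \textup{(b)} and \textup{(c)}. For every $K$ and $k$, the
statement fails when $r+M=d$.
\end{theorem}

The case $M=1$ is due to Akopyan, Avvakumov and Karasev~\cite{aak}. When $k$ is a
prime power, $d-1$ functionals can be equalized exactly~\cite{ha,kha,bz}, but
the Borsuk--Ulam-type statement behind that result is false for every other
$k$~\cite{bz}. Coloring by cubes as above gives a substitute valid for all $k$.

\begin{coro}
Let $d>N^m$ and let $G_1,\ldots,G_m\colon\cK^d\to[0,1]$ be continuous. For every
$k$, each convex body in $\Reals^d$ has a partition into $k$ convex bodies of
equal volume and equal surface area on which each $G_j$ varies by at most $1/N$.
\end{coro}

We now check the two claims of optimality. The point is that $M$ colors can
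imitate $M-1$ measures. Cover $\Reals^{M-1}$ by $M$ closed convex cones, none of
which contains a line. For $M\geq2$ one may take the cones over the facets of a
simplex that has the origin in its interior. Given probability measures
$\nu_1,\ldots,\nu_{M-1}$ on the set to be divided, let the colors be the preimages
of these cones under
\[
 y(P)=\Bigl(\nu_1(P)-\frac1k,\ldots,\nu_{M-1}(P)-\frac1k\Bigr).
\]
Every partition has $\sum_i y(P_i)=0$. If the vectors $y(P_i)$ lie in one of the
cones, they must all vanish. Taking $f$ to be one more measure, we see that
(a), (b) and (c) can force a simultaneous equipartition of any $r+M$ probability
measures.

On the interval, let these measures be uniform on $r+M$ disjoint subintervals.
Each subinterval needs $k-1$ cuts in its interior, so theorem~\ref{extra} is
sharp.

For a convex body $K$ and $r+M=d$, choose a hyperplane $H$ that meets the interior
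of $K$ and does not bisect its volume. On the larger side there is a convex body
$K'\subset K\setminus H$ with $\vol K'>\frac12\vol K$. Let the measures be
uniform on small balls in $K$ centered at $d$ affinely independent points of $H$.
If the balls are small enough, every hyperplane that meets them all misses $K'$.
In an equipartition of these measures each piece meets each ball. Hence a
hyperplane separating two pieces meets all the balls, and so it misses $K'$. It
follows that only one piece meets $K'$. That piece contains $K'$, and the volumes
cannot be equal.

\section{Continuity Lemmas}
The set that we cut at one level is a moving part of a partition at the level
above. We therefore need continuity in the set and in the parameter jointly.

\begin{lemma}\label{lem:cake}
The maps $C_i\colon\cP\times X_p\to\cP$ are continuous.
\end{lemma}
\begin{proof}
For $u\in[0,1]$ let $C^u=C\cap[0,y]$, where $y$ is chosen so that $|C^u|=u|C|$.
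Let $C'$ be another portion and put $\eta=|C\triangle C'|$. The set $C'\cap[0,y]$
is within distance $\eta$ of $C^u$. It contains or is contained in $(C')^{u'}$,
so its distance from $(C')^{u'}$ is the difference of their lengths. Thus
\[
 \bigl|C^u\triangle(C')^{u'}\bigr|\leq2\eta+\bigl|\,u|C|-u'|C'|\,\bigr|,
\]
and $C^u$ is continuous in $(C,u)$. Put $u_j=\lambda_0+\dots+\lambda_j$ and
$u_{-1}=0$. On each of the finitely many closed $D$-simplices of $X_p$, the part
$C_i(C,x)$ is the union of the sets $C^{u_j}\setminus C^{u_{j-1}}$ over a fixed
set of indices $j$. Unions and differences are continuous in our metric, and the
lemma follows.
\end{proof}

If convex bodies $C^\nu$ converge to a convex body $C$, their indicator functions
converge at every point outside the boundary of $C$. Hence every measure is a
continuous function on $\cK^d$. Measures are continuous on $\cP$ by absolute
continuity.

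\begin{lemma}\label{lem:power}
The maps $C_i\colon\cK^d\times F_p(\Reals^d)\to\cK^d$ are continuous.
\end{lemma}
\begin{proof}
Let $(C^\nu,x^\nu)\to(C,x)$, and let $w^\nu$ be weights given by
fact~\ref{fact:aha}, shifted so that $w^\nu_0=0$. All the power cells meet a fixed
bounded set, so their defining inequalities show that $w^\nu$ is bounded. By
Blaschke's selection theorem, every subsequence has a further subsequence along
which $w^\nu\to w$ and $C_i(C^\nu,x^\nu)\to L_i$ for all $i$. Then
$L_i\subset C\cap V_i(x,w)$ and $\vol L_i=\vol(C)/p$. The volumes of the convex
sets $C\cap V_i(x,w)$ add up to $\vol C$, so $L_i=C\cap V_i(x,w)$. By the
uniqueness in fact~\ref{fact:aha}, $L_i=C_i(C,x)$.
\end{proof}

\section{Equivariant Topology}\label{sec:top}
Let $W=\{y\in\Reals^p:\sum y_i=0\}$, with $\ZZ_p$ shifting the coordinates
cyclically. Cohomology is taken with coefficients in $\FF_p$. The representation
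$W$ has an Euler class $e\in H^{p-1}(B\ZZ_p)$. For $p=2$ it is the generator of
the polynomial ring $H^*(B\ZZ_2)$. For odd $p$, the representation is a sum of
$(p-1)/2$ nontrivial complex characters, so $e$ is a nonzero multiple of a power
of the polynomial generator of degree two. In both cases $e^s\neq0$.

A free $\ZZ_p$-space $X$ carries the vector bundle
$\xi=(X\times W^s)/\ZZ_p\to X/\ZZ_p$. Its Euler class $e(\xi)$ is the image of
$e^s$ under the homomorphism $H^*(B\ZZ_p)\to H^*(X/\ZZ_p)$ induced by the
classifying map. We need $e(\xi)\neq0$ for $X=X_p$.

For portions, $X_p$ is $(D-1)$-connected, so this homomorphism is injective up to
degree $D=s(p-1)$, which is the degree of $e^s$. For convex bodies we use the
following computation.

\begin{fact}[\cite{blz}]\label{fact:index}
For $d\geq2$ and a prime $p$, the homomorphism
$H^j(B\ZZ_p)\to H^j(F_p(\Reals^d)/\ZZ_p)$ is injective for $j\leq(d-1)(p-1)$.
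\end{fact}

Since $s\leq d-1$, the Euler class is nonzero on some singular cycle in
$F_p(\Reals^d)/\ZZ_p$. Take a compact submanifold with boundary that contains
this cycle, and let $X_p$ be its preimage in $F_p(\Reals^d)$. In both settings
$X_p$ is now compact and $e(\xi)\neq0$.

Let $\ZZ_p$ act trivially on $\Reals$, and put
$T=(W^s\oplus\Reals)\setminus\{0\}$. The next statement is a standard consequence
of the nonvanishing of an Euler class, and we include its proof.

\begin{theorem}\label{top}
The constant maps $X_p\to T$ with values $(0,-1)$ and $(0,1)$ are not
equivariantly homotopic.
\end{theorem}
\begin{proof}
Put $B=X_p/\ZZ_p$ and $I=[0,1]$. A homotopy would give a nowhere zero section
$\sigma$ of $\xi\oplus\Reals$ over $B\times I$. A section that does not vanish
over $B\times\partial I$ pulls the Thom class back to an element of
$H^{s(p-1)+1}(B\times I,B\times\partial I)$. For $\sigma$ this element is zero,
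because $\sigma$ vanishes nowhere. On the other hand, $\sigma$ is linearly
homotopic, relative to $B\times\partial I$, to the section
$(b,t)\mapsto(0,2t-1)$. For that section the element is the cross product of
$e(\xi)$ with a generator of $H^1(I,\partial I)$, which is nonzero by the
K\"unneth theorem.
\end{proof}

\begin{proof}[Proof of theorems~\ref{extra} and~\ref{convex}]
We treat the two settings together, writing $K=[0,1]$ in the first. Choose
integers $1=a_0<a_1<\dots<a_q=k$ such that each ratio $p_h=a_h/a_{h-1}$ is prime.
Let $\cS_q=\{K\}$ and, going downwards, let
\[
 \cS_{h-1}=\{C_i(C,x): C\in\cS_h,\ x\in X_{p_h},\ i\in\ZZ_{p_h}\}.
\]
By lemmas~\ref{lem:cake} and~\ref{lem:power}, each $\cS_h$ is a compact metric
space. After an affine change of its values, we may assume that $0<f<1$ on
$\cS_0$. We give $\cS_h\times I$ the maximum metric.

For each color $l$ define sets $Z_{h,l}\subset\cS_h\times I$, going upwards. Put
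\[
 Z_{0,l}=\{(C,f(C)): C\in\cS_0\cap\cA_l\}.
\]
For $h\geq1$, let $(C,t)\in Z_{h,l}$ if there is an $x\in X_{p_h}$ such that
$(C_i(C,x),t)\in Z_{h-1,l}$ for every $i$, and each $\mu_j$ takes the same value
on all the parts $C_i(C,x)$. By induction, $Z_{h,l}$ is the projection of a closed
subset of $\cS_h\times I\times X_{p_h}$, so it is compact.

Unwinding the definition, a pair $(C,t)\in Z_{h,l}$ yields a partition of $C$ into
$a_h$ pieces. Each piece lies in $\cA_l$, has $f=t$, and has $\mu_j$-measure
$\mu_j(C)/a_h$ for every $j$. In the convex setting the pieces are convex bodies
of equal volume. For portions and $h=q$, level $h'$ cuts each of $k/a_{h'}$ sets at
most $s(p_{h'}-1)$ times, so the total number of cuts is at most
\[
 \sum_{h'=1}^q\frac{k}{a_{h'}}\,s(p_{h'}-1)
 =s\sum_{h'=1}^q\Bigl(\frac{k}{a_{h'-1}}-\frac{k}{a_{h'}}\Bigr)=s(k-1).
\]
It remains to show that some $Z_{q,l}$ is nonempty. We will construct continuous
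functions $\varphi_h\colon\cS_h\times I\to\Reals$ with two properties:
\begin{enumerate}
\item[(P1)] $\varphi_h(C,0)<0<\varphi_h(C,1)$ for every $C\in\cS_h$;
\item[(P2)] every zero of $\varphi_h$ lies in $Z_{h,1}\cup\dots\cup Z_{h,M}$.
\end{enumerate}
The intermediate value theorem, applied to $\varphi_q(K,\cdot)$, then finishes the
proof.

Since the colors cover $\cS_0$, the function $\varphi_0(C,t)=t-f(C)$ has both
properties. Suppose that $\varphi_{h-1}$ has been constructed, and write $p=p_h$.
On $\cS_{h-1}\times I$ let $\delta_l$ be the distance to $Z_{h-1,l}$, or the
constant $1$ if that set is empty. Denote by $\psi_1,\ldots,\psi_s$ the
$r+(M-1)+1$ continuous functions
\[
 \mu_1,\ldots,\mu_r,\qquad\delta_1,\ldots,\delta_{M-1},\qquad\varphi_{h-1}
\]
on $\cS_{h-1}\times I$, where the measures ignore the second variable. For
$(C,t)\in\cS_h\times I$ and $x\in X_p$, let $g_j\in W$ be the orthogonal projection
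of the vector $\bigl(\psi_j(C_i(C,x),t)\bigr)_{i\in\ZZ_p}$, and set
\[
 \Phi_{C,t}(x)=\Bigl(g_1,\ldots,g_s,\ \sum_{i\in\ZZ_p}
 \varphi_{h-1}(C_i(C,x),t)\Bigr)\in W^s\oplus\Reals .
\]
This is continuous in $(C,t,x)$, and it is equivariant in $x$
by~\eqref{eq:equiv}. Let $Y$ be the set of pairs $(C,t)$ for which $\Phi_{C,t}$
has a zero. It is closed because $X_p$ is compact.

We claim that $Y\subset\bigcup_lZ_{h,l}$. Let $\Phi_{C,t}(x)=0$ and put
$z_i=(C_i(C,x),t)$. Each function $\psi_j$ takes a single value on the $p$ points
$z_i$. In particular the parts have equal measures. The common value of
$\varphi_{h-1}$ is zero, so by (P2) each $z_i$ lies in one of the sets
$Z_{h-1,l}$. If the common value of $\delta_l$ is zero for some $l<M$, then all
the $z_i$ lie in the closed set $Z_{h-1,l}$. Otherwise no $z_i$ lies in any of the
first $M-1$ sets, and all of them lie in $Z_{h-1,M}$. This proves the claim.

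Outside $Y$, the map $\Phi_{C,t}$ takes values in $T$. Let $U_-$ consist of the
pairs $(C,t)\notin Y$ for which it is equivariantly homotopic in $T$ to the
constant map $(0,-1)$. Let $U_+$ consist of all the other pairs outside $Y$. Both
sets are open. Indeed, if $(C,t)\notin Y$, then $|\Phi_{C,t}|$ has a positive
minimum on $X_p$, so the linear homotopy from $\Phi_{C,t}$ to $\Phi_{C',t'}$ stays
in $T$ for all $(C',t')$ close to $(C,t)$.

By (P1), the last coordinate of $\Phi_{C,0}$ is everywhere negative, and the linear
homotopy to $(0,-1)$ shows that $(C,0)\in U_-$. In the same way $\Phi_{C,1}$ is
equivariantly homotopic in $T$ to $(0,1)$. By theorem~\ref{top}, $(C,1)\in U_+$.
Since $\{C\}\times I$ is connected, $Y$ is not empty. Define
\[
 \varphi_h=\begin{cases}
 -\dist(\cdot,Y)&\text{on }U_-,\\
 0&\text{on }Y,\\
 \dist(\cdot,Y)&\text{on }U_+.
 \end{cases}
\]
This function is continuous on the open sets $U_\pm$, and it is continuous at the
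points of $Y$ because $|\varphi_h|=\dist(\cdot,Y)$. It satisfies (P1) by what we
have just shown, and (P2) by the claim.
\end{proof}

\subsection*{Remarks and questions}
The valuations $v_2,\ldots,v_n$ entered the proof only through a cover of their
range. They may be replaced by a continuous map from $\cP$ to any metric space
that is covered by $M$ sets of diameter at most $\varepsilon$. Then $M(k-1)$ cuts
give $k$ portions whose images are within $\varepsilon$ of each other.

Fix a number $k$ that is not a prime power. How many cuts does
theorem~\ref{main} really need? Is there a bound polynomial in $n$ and $N$? The
optimality of theorem~\ref{extra} does not rule this out, since colors that come
from cubes are very special. The appendix gives such a bound for Lipschitz
valuations, but it depends on the Lipschitz constant.

\subsection{Appendix: Exact consensus with a small leftover}
For Lipschitz valuations, approximate consensus can also be reached by
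distributing many short intervals at random. The following argument, which uses a
single large prime, gives exact equality on most of the cake.

\begin{theorem}\label{leftover}
Let $v_1,\ldots,v_n$ be valuations, let $k\geq2$, and let $p\geq k$ be a prime.
Using at most $(n+1)(p-1)$ cuts, one can form $k$ disjoint portions, each of length
$\lfloor p/k\rfloor/p$, on which every $v_l$ takes a single value.
\end{theorem}
\begin{proof}
Take the join $X_p$ of section~\ref{sec:cut} with $s=n+1$. Put
$b=\lfloor p/k\rfloor$, $Q_i=C_i([0,1],x)$, and
\[
 R_i=Q_i\cup Q_{i+1}\cup\dots\cup Q_{i+b-1},\qquad i\in\ZZ_p .
\]
Projecting the vectors $(|Q_i|)_i$ and $(v_l(R_i))_i$ to $W$ gives a continuous
equivariant map $g\colon X_p\to W^{n+1}$. It has a zero, since otherwise
$(\sin(\pi t)\,g,-\cos(\pi t))$ would be a homotopy excluded by
theorem~\ref{top}. At a zero, every $Q_i$ has length $1/p$ and each $v_l$ takes the
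same value on all the sets $R_i$. The portions $R_0,R_b,\ldots,R_{(k-1)b}$ are
disjoint.
\end{proof}

The leftover consists of fewer than $k$ sets of length $1/p$, and we may add them
to different portions. If the valuations are $L$-Lipschitz, the result is a
partition of the whole cake on which each valuation varies by at most $2L/p$. By
Bertrand's postulate, $O(n(k+L/\varepsilon))$ cuts therefore suffice for consensus
up to $\varepsilon$.

\end{document}
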